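\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\Op}{-\Delta_{\Sigma,\alpha}}
\newcommand{\sk}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp eigenvalue counting for $\delta$-interactions on curves]{Sharp eigenvalue counting for Schr\"odinger operators with $\delta$-interactions supported on curves in $\R^3$}
\author{Claude}
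\date{Autonomous unpublished manuscript}

\subjclass{Primary 81Q10; Secondary 35P15, 35P20}
\keywords{Schr\"odinger operator, $\delta$-interaction, Weyl law, M\"obius energy, Birman--Schwinger operator, singular values}

\begin{abstract}
We show that the number of negative eigenvalues of a Schr\"odinger operator with a $\delta$-interaction on a closed curve in $\R^3$ differs from its Weyl term by at most an absolute constant times the M\"obius energy of the curve, at every coupling. The linear dependence on the energy is optimal, and at strong coupling the error is asymptotically at most one. We also prove a lower bound that depends only on the length, find the curvature correction to the binding thresholds, characterize power remainders for rough curves, and determine the asymptotics of the singular values of the resolvent difference with the free Laplacian.
\end{abstract}

\maketitle

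\section{Introduction}

A $\delta$-interaction on a curve $\Sigma\subset\R^3$ models a thin quantum wire out of which a particle can tunnel. Since the support has codimension two, the coupling must be renormalized. This leads to a family of selfadjoint operators $\Op$, $\alpha\in\R$, in which strong attraction corresponds to $\alpha\to-\infty$; see \cite{BT92,P01,T90} and the survey \cite{E08}. Let $\Sigma$ be closed and of length $L$, let $N_\alpha$ be the number of negative eigenvalues of $\Op$, counted with multiplicities, and put
\begin{equation}\label{P}
 P_\alpha=\frac{L}{2\pi}\,e^{-2\pi\alpha-\gE},
\end{equation}
where $\gE$ is Euler's constant. For a circle, $N_\alpha-2P_\alpha$ is bounded. For $C^2$-curves, Behrndt, Frank, K\"uhn, Lotoreichik and Rohleder \cite[Theorem~3.3 and Corollary~3.4]{BFKLR} proved bounds of the form
\begin{equation}\label{old}
 2c_\Sigma^{-1}P_\alpha-O(1)<N_\alpha<2c_\Sigma P_\alpha+1,
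\end{equation}
where $c_\Sigma>1$ unless $\Sigma$ is a circle. The two sides thus differ by a quantity of the size of the main term. The best asymptotic result known to us is due to Exner and Kondej \cite[Theorem~3.3(b)]{EK04}. In the present normalization it states that $N_\alpha=2P_\alpha+O(P_\alpha^{1/2})$ for $C^4$-curves.

Our main result, Theorem~\ref{main}, replaces both estimates by
\begin{equation}\label{new}
 |N_\alpha-2P_\alpha|\le C\,E(\Sigma),\qquad\alpha\in\R .
\end{equation}
Here $C$ is an absolute constant and $E(\Sigma)$ is the M\"obius energy of O'Hara \cite{O91}. The dependence on $E(\Sigma)$ is optimal in both directions (Proposition~\ref{stadium}). Whenever $E(\Sigma)$ is finite, we show moreover that $\limsup_{\alpha\to-\infty}|N_\alpha-2P_\alpha|=1$, exactly as for the circle. We also remove the shape of the curve from the lower bound in \eqref{old}: one has $N_\alpha\ge cP_\alpha-1$ with an absolute $c>0$.

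Two further results concern smoother and rougher curves. For $C^{1,1}$-curves, Theorem~\ref{smooth} gives two terms in the asymptotics of the couplings at which new eigenvalues appear. It follows that at strong coupling a given curve binds at most as many states as the circle of the same length. In particular, the isoperimetric inequality for the lowest eigenvalue \cite[Theorem~3.6]{BFKLR} is reversed for high eigenvalues near the threshold. Theorem~\ref{rough} allows infinite energy. For chord-arc curves and $0<\beta<1/2$ it shows that the remainder is $O(P_\alpha^{1-2\beta})$ if and only if the unit tangent lies in the Besov space $B^\beta_{2,\infty}$. The remainder is bounded for $C^{1,1/2}$-curves, also in the presence of corners, and the exponent $1/2$ cannot be lowered.

Finally, Theorem~\ref{singular} sharpens the bound $O(k^{-2}/\ln k)$ of \cite[Theorem~3.2]{BFKLR} for the singular values of the resolvent difference to an asymptotic formula. For interactions on hypersurfaces such formulas were obtained in \cite{BGLL,R24}.

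As in \cite{BFKLR}, we compare the Birman--Schwinger operator of $\Sigma$ with that of a circle. A norm estimate for their difference $K$ is too crude for \eqref{new}, because the eigenvalues of these operators grow only logarithmically. Instead we dominate $\pm K$ by a positive operator whose trace is bounded by a multiple of $E(\Sigma)$. Near a given spectral level this operator acts like a potential added to a first order differential operator, and that problem can be solved explicitly. The proof of the shape-independent lower bound is in the spirit of the covering method of Korevaar \cite{K93} and Grigor'yan, Netrusov and Yau \cite{GNY}. A different operator-theoretic role of the M\"obius energy, for planar curves and the Cauchy integral, is discussed in \cite{MW}.

Section~\ref{sec2} defines $\Op$ for the curves considered here, and Section~\ref{sec3} states the results. Section~\ref{sec4} contains the estimates for the Birman--Schwinger operator, which are applied in Section~\ref{sec5}. The letters $c,C$ denote absolute positive constants. Constants $C_\Sigma$ and $O$-symbols may depend on the curve.

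\section{Definition of the operator $\Op$}\label{sec2}

Let $\Sigma\subset\R^3$ be a closed rectifiable curve of length $L$ without self-intersections. Let $\sigma$ be an $L$-periodic arc length parametrization and $T=\sigma'$. We identify $L^2(\Sigma)$ with $L^2(\R/L\Z)$ and use the same letter for an integral operator and its kernel. Put
\[
 r(s,t)=|\sigma(s)-\sigma(t)|,\qquad d(s,t)=\dist(t-s,L\Z),\qquad \Phi=\frac1r-\frac1d\ge0 .
\]
For a circle $\T$ of length $L$ we write $r_0,\Phi_0$ instead of $r,\Phi$. The function $\Phi_0$ is bounded. Since $|T|=1$,
\begin{equation}\label{w}
 w(s,t):=(t-s)^2-r(s,t)^2=\iint_{s<x<y<t}|T(x)-T(y)|^2\,dx\,dy,\qquad s<t .
\end{equation}
The curve is \emph{chord-arc} if $d\le C_\Sigma r$. Its \emph{M\"obius energy} is
\[
 E(\Sigma)=\int_0^L\!\!\int_0^L\Big(\frac1{r^2}-\frac1{d^2}\Big)\,ds\,dt .
\]
One has $E(\Sigma)\ge4$ by \cite{FHW}. The energy is finite precisely for chord-arc curves with $T\in H^{1/2}$, see \cite{B12}, and in particular for all $C^{1,1}$-curves.

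\begin{defn}
We call $\Sigma$ \emph{admissible} if $\Phi$ is a bounded operator in $L^2(\Sigma)$.
\end{defn}

Curves of finite energy are admissible, since $\Phi^2\le r^{-2}-d^{-2}$. So are piecewise $C^{1,\beta}$ chord-arc curves for every $\beta>0$. Indeed, on a smooth piece $\Phi=O(d^{2\beta-1})$ by \eqref{w}, and across a corner one uses $\Phi=O(1/d)$ and Hilbert's inequality. From now on $\Sigma$ is admissible.

For $\lambda\in\C\setminus(0,\infty)$ let $G_\lambda(r)=e^{-\sqrt{-\lambda}\,r}/(4\pi r)$. For $\lambda\le0$ let $B_\lambda^\T$ be the closure of the operator
\[
 h\mapsto\lim_{\delta\searrow0}\Big[\int_{d(\cdot,t)>\delta}G_\lambda(r_0(\cdot,t))h(t)\,dt+\frac{\ln\delta}{2\pi}\,h\Big]
\]
defined on Lipschitz functions. By \cite[Lemmas~4.2 and~4.3]{BFKLR}, $B^\T_\lambda$ is selfadjoint and bounded above, it has compact resolvent, and its largest eigenvalue tends to $-\infty$ as $\lambda\to-\infty$. Moreover,
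\begin{equation}\label{circle}
 B_0^\T e^{2\pi ins/L}=\frac1{2\pi}\Big(\ln\frac L{2\pi}-\gE-\psi\big(|n|+\tfrac12\big)\Big)e^{2\pi ins/L},\qquad n\in\Z,
\end{equation}
where $\psi$ is the digamma function. We define
\[
 B_0=B_0^\T+\frac{\Phi-\Phi_0}{4\pi},\qquad B_\lambda=B_0+\big(G_\lambda(r)-G_0(r)\big),\quad\lambda\in\C\setminus[0,\infty).
\]
The last kernel is bounded. Lipschitz functions form a core for $B_0$, and on them
\begin{equation}\label{form}
 \sk{B_0h,h}=\lim_{\delta\searrow0}\Big[\iint_{d>\delta}\frac{h(t)\overline{h(s)}}{4\pi r}\,ds\,dt+\frac{\ln\delta}{2\pi}\|h\|^2\Big].
\end{equation}

For $\lambda\notin[0,\infty)$ put $\gamma_\lambda h=(-\Delta-\lambda)^{-1}(h\delta_\Sigma)$. As $H^2(\R^3)$ embeds into the bounded continuous functions, $\gamma_\lambda$ is bounded from $L^2(\Sigma)$ to $L^2(\R^3)$, and $\gamma_{\bar\lambda}^*f=((-\Delta-\lambda)^{-1}f)|_\Sigma$. Since $\Sigma$ is a null set, $\gamma_\lambda h\in H^2(\R^3)$ only for $h=0$. By the resolvent identity, $(\gamma_\lambda-\gamma_\mu)h$ lies in $H^2(\R^3)$ and its trace on $\Sigma$ is
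\begin{equation}\label{resid}
 (B_\lambda-B_\mu)h=(\lambda-\mu)\gamma_{\bar\lambda}^*\gamma_\mu h .
\end{equation}
Hence the following definition does not depend on $\lambda$.

\begin{defn}
For $\alpha\in\R$, the domain of $\Op$ consists of all $u=u_c+\gamma_\lambda h$ with $u_c\in H^2(\R^3)$, $h\in\dom B_0$ and $u_c|_\Sigma=(\alpha-B_\lambda)h$. On it, $\Op u=-\Delta u-h\delta_\Sigma$.
\end{defn}

For $C^2$-curves and $\alpha\ne0$ this is the operator of \cite{BFKLR}, and the construction is an instance of \cite{P01}. Let $\alpha_1\ge\alpha_2\ge\dots$ be the eigenvalues of $B_0$, and set $p_j=P_{\alpha_j}$. The next statement carries \cite[Theorem~3.1]{BFKLR} over to admissible curves, by the same argument. It identifies the $\alpha_j$ as the binding thresholds.

\begin{prop}\label{BS}
The operator $\Op$ is selfadjoint. For $\lambda\in\rho(\Op)\setminus[0,\infty)$,
\begin{equation}\label{krein}
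 (\Op-\lambda)^{-1}-(-\Delta-\lambda)^{-1}=\gamma_\lambda(\alpha-B_\lambda)^{-1}\gamma_{\bar\lambda}^* .
\end{equation}
Moreover, $N_\alpha=\#\{j:\alpha_j>\alpha\}=\#\{j:p_j<P_\alpha\}$.
\end{prop}

\begin{proof}
The equation $(\Op-\lambda)u=f$ is equivalent to $u_c=(-\Delta-\lambda)^{-1}f$ and $(\alpha-B_\lambda)h=\gamma_{\bar\lambda}^*f$. So $\gamma_\lambda$ maps $\ker(\alpha-B_\lambda)$ bijectively onto $\ker(\Op-\lambda)$. Since $B_\lambda$ has compact resolvent, \eqref{krein} holds whenever these kernels are trivial.

For $\lambda<0$ we have $|G_\lambda'|\le|G_0'|$, so the kernel $G_\lambda(r)-G_\lambda(r_0)$ of $B_\lambda-B_\lambda^\T$ is dominated by $(\Phi+\Phi_0)/4\pi$. Hence all eigenvalues of $B_\lambda$ tend to $-\infty$ as $\lambda\to-\infty$. Thus \eqref{krein} holds for very negative $\lambda$, which gives selfadjointness. The eigenvalues of $B_\lambda$ are continuous on $(-\infty,0]$. They are strictly increasing, because $\frac{d}{d\lambda}B_\lambda=\gamma_\lambda^*\gamma_\lambda>0$ by \eqref{resid}. So the $j$-th one takes the value $\alpha$ at exactly one $\lambda<0$ if $\alpha_j>\alpha$, and at none otherwise.
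\end{proof}

\section{Main results}\label{sec3}

We state the results here and prove them in Section~\ref{sec5}. The first theorem contains the bounds that hold at all couplings, together with the optimal remainder at strong coupling.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following holds for every admissible curve $\Sigma$.
\begin{enumerate}
\item[(i)] $|N_\alpha-2P_\alpha|\le C\,E(\Sigma)$ for all $\alpha\in\R$.
\item[(ii)] $N_\alpha\ge cP_\alpha-1$ for all $\alpha\in\R$.
\item[(iii)] If $E(\Sigma)<\infty$, then $p_j=\lfloor j/2\rfloor+o(1)$ as $j\to\infty$. Consequently,
\[
 \limsup_{\alpha\to-\infty}(N_\alpha-2P_\alpha)=1,\qquad\liminf_{\alpha\to-\infty}(N_\alpha-2P_\alpha)=-1 .
\]
\end{enumerate}
\end{thm}

We do not compute $c$ and $C$, so the explicit bounds of \cite{BFKLR} remain useful for nearly circular curves at moderate coupling. The next example shows that $N_\alpha$ can deviate from $2P_\alpha$ by a fixed multiple of $E(\Sigma)$ in either direction, with $E(\Sigma)$ arbitrarily large. It also shows that (ii) fails for $c=2$.

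\begin{prop}\label{stadium}
Let $\Sigma_a$ consist of two parallel segments of length $a\ge10$ at distance $1$, joined by two semicircles. Then $E(\Sigma_a)\le Ca$, and
\begin{align*}
 N_\alpha&\ge\tfrac32\cdot2P_\alpha-C\quad\text{if }e^{-2\pi\alpha-\gE}=\tfrac19,\\
 N_\alpha&\le\tfrac45\cdot2P_\alpha+C\quad\text{if }e^{-2\pi\alpha-\gE}=1 .
\end{align*}
\end{prop}

For curves with bounded curvature $\kappa=|T'|$, which include all curves considered in \cite{BFKLR}, we identify the next term in Theorem~\ref{main}(iii).

\begin{thm}\label{smooth}
Let $\Sigma$ be a $C^{1,1}$-curve. Then, for $j\in\{2k,2k+1\}$,
\[
 p_j=k+\frac{L}{96\pi^2k}\int_0^L\kappa(s)^2\,ds+o\Big(\frac1k\Big),\qquad k\to\infty .
\]
\end{thm}

\begin{cor}\label{reverse}
Let $\Sigma$ be a $C^{1,1}$-curve that is not a circle, and let $N_\alpha^\T$ be the number of negative eigenvalues for the circle of the same length. Then
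\[
 N_\alpha^\T-2\le N_\alpha\le N_\alpha^\T
\]
for all sufficiently negative $\alpha$. For every large $k$ there is an interval of couplings on which $N_\alpha^\T=2k+1$ and $N_\alpha=2k-1$.
\end{cor}

For curves of infinite energy the remainder is governed by the modulus of continuity $\omega(v)=\|T(\cdot+v)-T\|_{L^2(0,L)}$. The condition $\omega(v)=O(v^\beta)$ as $v\searrow0$ means that $T\in B^\beta_{2,\infty}$.

\begin{thm}\label{rough}
Let $\Sigma$ be admissible. Then the following holds as $\alpha\to-\infty$.
\begin{enumerate}
\item[(i)] $N_\alpha=2P_\alpha+o(P_\alpha)$.
\item[(ii)] If $\Sigma$ is chord-arc and $\omega(v)=O(v^\beta)$ with $0<\beta\le\frac12$, then $N_\alpha=2P_\alpha+O(P_\alpha^{1-2\beta})$.
\item[(iii)] Conversely, if $N_\alpha\le2P_\alpha+O(P_\alpha^{1-2\beta})$ with $0<\beta<\frac12$, then $\omega(v)=O(v^\beta)$. If $N_\alpha\le2P_\alpha+O(1)$, then $\omega(v)^2=O(v\ln\frac1v)$.
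\end{enumerate}
\end{thm}

Piecewise $C^{1,1/2}$ chord-arc curves satisfy $\omega(v)=O(v^{1/2})$ and therefore have a bounded remainder. For $\beta<1/2$ the exponent $1-2\beta$ cannot be lowered within the class $C^{1,\beta}$. To see this, take a $C^{1,\beta}$-curve containing a short planar arc with tangent angle $\sum_n2^{-n\beta}\cos(2^ns)$. After multiplication by a smooth cutoff, this function has Fourier transform of size $2^{-n\beta}$ at $2^n$. Hence $\omega(v)\ne O(v^{\beta'})$ for all $\beta'>\beta$, and (iii) applies. At $\beta=1/2$ a logarithm separates our necessary condition from the sufficient one, so we do not characterize all curves with bounded remainder.

The last theorem shows that the Schatten exponent in \cite[Theorem~3.2]{BFKLR} is optimal.

\begin{thm}\label{singular}
Let $E(\Sigma)<\infty$, $\alpha\in\R$ and $\lambda\in\rho(\Op)\setminus[0,\infty)$. Then the singular values of the resolvent difference \eqref{krein} satisfy
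\[
 s_k=\frac{L^2}{2\pi^2k^2\ln k}\,(1+o(1)),\qquad k\to\infty .
\]
In particular, this difference belongs to $\mathfrak S_p$ if and only if $p>1/2$.
\end{thm}

\section{The operator $B_0$ and its counting function}\label{sec4}

By \eqref{form}, dilating $\Sigma$ by a factor $\tau$ adds $\frac{\ln\tau}{2\pi}$ to $B_0$. So the numbers $p_j$ are invariant under dilations, as is $E(\Sigma)$. We therefore assume $L=2\pi$, except in Section~\ref{secstadium}. We write $\TT=\R/2\pi\Z$, $\partial=d/ds$, $D=-i\partial$ and $e_n=(2\pi)^{-1/2}e^{ins}$. By \eqref{circle},
\begin{equation}\label{LK}
 -2\pi B_0-\gE=\Lambda-K,\qquad\Lambda=\psi\big(|D|+\tfrac12\big),\qquad K=\frac1{2r}-\frac1{2r_0}.
\end{equation}
The eigenvalues of $\Lambda-K$ are $\mu_j=\ln p_j$. We use the standard relations
\begin{equation}\label{psi}
 \ln p<\psi\big(p+\tfrac12\big)<\ln\big(p+\tfrac12\big),\qquad\psi\big(p+\tfrac12\big)=\ln p+\frac1{24p^2}+O(p^{-4}).
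\end{equation}

\subsection{Geometric estimates}
For $0<t-s<\pi$ put $\eta(s,t)=t-s-r(s,t)$ and
\[
 \Theta=\frac\eta d+\partial_t\eta-\partial_s\eta=\Big(1-\frac rd\Big)+(1-r_t)+(1+r_s),
\]
where the subscripts $s,t$ denote derivatives. Extend $\Theta$ symmetrically to $\TT^2$. The three summands are nonnegative, and $\Theta\le5$. Let $\perp$ denote the component orthogonal to $\sigma(t)-\sigma(s)$. Then $r\,r_{st}=-T(s)^\perp\cdot T(t)^\perp$. Since $|T(t)^\perp|^2\le2(1-r_t)$ and $|T(s)^\perp|^2\le2(1+r_s)$, we obtain
\begin{equation}\label{Theta}
 |r_s+r_t|\le\Theta,\qquad|r_sr_t+1|\le\Theta,\qquad r|r_{st}|\le\Theta\qquad\text{a.e. on }\TT^2 .
\end{equation}
The function $\bar\eta(u)=\int_\TT\eta(s,s+u)\,ds$ is Lipschitz and nondecreasing on $[0,\pi]$. By periodicity,
\begin{equation}\label{average}
 \int_\TT\Theta(s,s+u)\,ds=\frac{\bar\eta(u)}u+2\bar\eta'(u)\qquad\text{for a.e. }u\in(0,\pi).
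\end{equation}

\begin{lem}\label{geom}
The following estimates hold.
\begin{enumerate}
\item[(i)] $\iint_{\TT^2}\Theta\,r^{-2}\le12E(\Sigma)$.
\item[(ii)] The part of $\Sigma$ in a closed ball of radius $\ell$ has length at most $C_\Sigma\ell$.
\item[(iii)] $\int_I\int_{\{t:\,r\le2|I|\}}\Theta\,r^{-1}\,dt\,ds\le C_\Sigma|I|$ for every interval $I\subset\TT$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\bar\eta(\pi)\le2\pi^2$ and $\eta d^{-3}\le r^{-2}-d^{-2}$. So \eqref{average} and integration by parts give
\[
 \iint\Theta d^{-2}\le4\pi^{-2}\bar\eta(\pi)+10\int_0^\pi\bar\eta(u)u^{-3}\,du\le8+5E(\Sigma).
\]
Now use $\Theta r^{-2}\le\Theta d^{-2}+5(r^{-2}-d^{-2})$ and $E(\Sigma)\ge4$.

(ii) Let $S\subset\TT$ parametrize this part. If $s,t\in S$ and $d\ge4\ell$, then $\Phi\ge1/(4\ell)$. Testing $\Phi$ on the indicator function of $S$ gives $|S|\le(8+4\|\Phi\|)\ell$.

(iii) By (ii), the relevant $t$ lie in a set $S$ with $|S|\le C_\Sigma|I|$. We use $\Theta/r\le\Theta/d+5\Phi$. The integral of $\Phi$ over $I\times S$ is at most $\|\Phi\|(|I||S|)^{1/2}$. The integral of $\Theta/d$ over the pairs with $d>|I|/10$ is at most $50|S|$. The remaining pairs are covered by at most $C$ squares $J\times J$ with $|J|=|I|/5$. On such a square we integrate $\partial_t\eta$ and $\partial_s\eta$ by parts. Since $0\le\eta\le d$ and $\eta d^{-2}\le\Phi$,
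\[
 \iint_{s,t\in J,\ s<t}\frac\Theta d\le2|J|+3\iint_{s,t\in J,\ s<t}\frac\eta{d^2}\le(2+3\|\Phi\|)|J| .\qedhere
\]
\end{proof}

\subsection{A majorant for $K$}
For $\ell>0$ let $R_\ell=(1+\ell\partial)^{-1}$, that is,
\[
 (R_\ell h)(s)=\frac1\ell\int_0^\infty e^{-x/\ell}h(s-x)\,dx .
\]
This is convolution with a bounded probability density on $\TT$.

\begin{prop}\label{majorant}
There are functions $W_\ell\ge0$ on $\TT$, $0<\ell<\pi$, with
\begin{equation}\label{W}
 W_\ell(s)\le C\ell^2+\frac C\ell\int_\TT\Theta(s,t)\big(1_{\{\ell\le r\le2\ell\}}+1_{\{\ell\le d\le2\ell\}}\big)\,dt,
\end{equation}
such that
\[
 \sk{Qh,h}=\int_0^\pi\!\!\int_\TT W_\ell\,|R_\ell h|^2\,ds\,\frac{d\ell}\ell
\]
defines a bounded operator $Q$ with $-Q\le K\le Q$. Moreover,
\begin{equation}\label{total}
 \int_0^\pi\|W_\ell\|_{L^1}\,\frac{d\ell}{\ell^2}\le C\,E(\Sigma).
\end{equation}
\end{prop}

\begin{proof}
Fix a real $\chi\in C_c^\infty(1,2)$ with $\int\chi=\frac12$, and put $F_\ell=\ell^{-1}(\chi(r/\ell)-\chi(r_0/\ell))$. Since $r,r_0\le\pi$, we have $K=\int_0^\pi F_\ell\,d\ell/\ell$. Writing $F_\ell$ as an integral of $\chi'$ shows that $\int_0^\pi|F_\ell|\,d\ell/\ell\le C(\Phi+\Phi_0)$. So we may integrate the corresponding quadratic forms over $\ell$.

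The function $\chi(|x-y|/\ell)$ is smooth on $\R^3\times\R^3$ and $\sigma$ is Lipschitz. Hence $F_\ell$ has bounded weak derivatives $\partial_s$, $\partial_t$ and $\partial_s\partial_t$, given by the chain rule. Let $\mathcal D=(1-\ell\partial_s)(1-\ell\partial_t)$ and $g=R_\ell h$. We insert $h=g+\ell g'$, integrate by parts in both variables, and use the symmetry of $\mathcal DF_\ell$. This gives
\[
 |\sk{F_\ell h,h}|=\Big|\iint(\mathcal DF_\ell)(s,t)\,g(t)\overline{g(s)}\,ds\,dt\Big|\le\int_\TT W_\ell|g|^2,
\]
where $W_\ell(s)=\int_\TT|\mathcal DF_\ell(s,t)|\,dt$. Thus $\pm K\le Q$ as forms.

With $\chi$ and its derivatives evaluated at $r/\ell$,
\[
 \mathcal D\big[\chi(r/\ell)\big]=\chi-\chi'\,(r_s+r_t)+\chi''r_sr_t+\chi'\,\ell r_{st}.
\]
By \eqref{Theta}, this differs from $\phi(r/\ell)$, where $\phi=\chi-\chi''$, by at most $C\Theta\,1_{\{\ell\le r\le2\ell\}}$. Also
\[
 |\phi(r/\ell)-\phi(d/\ell)|\le C\min\{1,\ln(d/r)\}\le C\Theta,
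\]
and the left side vanishes unless $r$ or $d$ lies in $[\ell,2\ell]$. Hence
\[
 \big|\mathcal D[\chi(r/\ell)]-\phi(d/\ell)\big|\le C\Theta\big(1_{\{\ell\le r\le2\ell\}}+1_{\{\ell\le d\le2\ell\}}\big).
\]
The same holds for the circle, where $\Theta\le Cd^2$, so that the right side is at most $C\ell^21_{\{d\le\pi\ell\}}$. Subtracting the two estimates cancels $\phi(d/\ell)$ and proves \eqref{W}.

Now integrate \eqref{W} in $\ell$ and use $r\le d$. Lemma~\ref{geom}(i) gives \eqref{total}, and Lemma~\ref{geom}(iii) gives
\[
 \int_I\int_0^{\min\{|I|,\pi\}}W_\ell(s)\,\frac{d\ell}\ell\,ds\le C_\Sigma|I|
\]
for all intervals $I$. So $W_\ell(s)\,ds\,d\ell/\ell$ is a Carleson measure. By Carleson's theorem \cite[Chapter~II, \S2.2]{S93}, the Poisson extension maps $L^2(\TT)$ boundedly into the $L^2$-space of such a measure. Since $|R_\ell h|$ is at most a constant times the Poisson extension of $|h|$ at height $\ell$, the form of $Q$ is bounded.
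\end{proof}

\subsection{The counting function}
Put
\[
 q(p)=\frac1{2\pi}\int_0^\pi\frac{\|W_\ell\|_{L^1}}{1+p^2\ell^2}\,\frac{d\ell}\ell,\qquad\cN(p)=\#\big\{j:\mu_j<\psi\big(p+\tfrac12\big)\big\}.
\]
Then $q(n)=\sk{Qe_n,e_n}$ for $n\in\Z$. In particular $q(p)\le q(0)<\infty$, and $q(p)\to0$ as $p\to\infty$ by dominated convergence.

For a compact operator $X$, let $\n(a;X)$ be the number of its singular values that are at least $a$. We have $\n(a;X)\le\|X\|_{\mathfrak S_1}/a$. We also use Ky Fan's inequality $\n(a+b;X+Y)\le\n(a;X)+\n(b;Y)$; see \cite[Chapter~II]{GK69}.

\begin{prop}\label{count}
Let $p\ge\frac12$ and $p\notin\Z$. There is a function $m_p:\Z\to\R$ with
\begin{equation}\label{m}
 |m_p(n)|\le C\Big(1+\Big|\ln\frac{2|n|+1}{2p+1}\Big|\Big)^{-1}
\end{equation}
such that
\begin{equation}\label{countest}
 \big|\cN(p)-2\lfloor p\rfloor-1\big|\le\frac{C\,p\,q(p)}{\dist(p,\Z)}+\n\big(\tfrac13;Q^{1/2}m_p(D)Q^{1/2}\big).
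\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a compact operator.}
The operator $A=\Lambda-\psi(p+\frac12)$ is invertible and has $2\lfloor p\rfloor+1$ negative eigenvalues. By the min-max principle, $\cN(p)$ lies between the numbers of negative eigenvalues of $A+Q$ and of $A-Q$. The eigenvalues of $A-\tau Q$ are continuous in $\tau$, and
\[
 \dim\ker(A-\tau Q)=\dim\ker(1-\tau Q^{1/2}A^{-1}Q^{1/2}).
\]
Counting their zeros for $0<|\tau|\le1$ gives
\begin{equation}\label{step1}
 \big|\cN(p)-2\lfloor p\rfloor-1\big|\le\n\big(1;Q^{1/2}A^{-1}Q^{1/2}\big).
\end{equation}

\emph{Step 2: extracting the poles of $A^{-1}$.}
Let $b=R_{1/p}(1-R_{1/p})$. Its symbol has squared modulus $p^2n^2/(p^2+n^2)^2$. Put $c_p=1/\psi'(p+\frac12)$, so that $c_p\le2p$, and define $m_p$ by
\begin{equation}\label{poles}
 A^{-1}=4c_p\,b\big((D-p)^{-1}-(D+p)^{-1}\big)b^*+m_p(D).
\end{equation}
With $x=|n|$, this means
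\[
 m_p(n)=\frac1{\psi(x+\frac12)-\psi(p+\frac12)}-\frac{c_p}{x-p}\cdot\frac{8p^3x^2}{(x+p)(x^2+p^2)^2}.
\]
On $[\frac12,\infty)$ we have $\psi'(y)\ge1/y$ and $|\psi''(y)|\le C/y^2$, so $1/\psi'$ is Lipschitz there.

Let $p/2\le x\le2p$. By the mean value theorem, the first term differs from $c_p/(x-p)$ by at most $C$. So does the second, since its last factor differs from $1$ by at most $C|x-p|/p$.

For all other $x$ we have $|\psi(x+\frac12)-\psi(p+\frac12)|\ge|\ln\frac{2x+1}{2p+1}|\ge\ln\frac43$, and the second term is at most $C\min\{x^2/p^2,p^4/x^4\}$ in modulus. This proves \eqref{m}.

\emph{Step 3: $b^*Qb$ is dominated by a potential.}
We have
\[
 R_\ell\,b=R_{1/p}R_\ell(1-R_{1/p})=(p\ell)^{-1}R_{1/p}^2(1-R_\ell).
\]
Hence $R_\ell b$ is convolution with a function $g_\ell$ on $\TT$ satisfying
\[
 \|g_\ell\|_{L^1}\le2\min\{1,(p\ell)^{-1}\},\qquad\|g_\ell\|_{L^\infty}\le C(1+p)\min\{1,(p\ell)^{-1}\}.
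\]
By the Cauchy--Schwarz inequality, $|g_\ell*f|^2\le\|g_\ell\|_{L^1}\,(|g_\ell|*|f|^2)$. Therefore $b^*Qb\le V$, where $V$ is multiplication by
\[
 V(t)=\int_0^\pi\|g_\ell\|_{L^1}\int_\TT W_\ell(s)|g_\ell(s-t)|\,ds\,\frac{d\ell}\ell .
\]
The function $V$ is bounded, and its mean value satisfies $\overline V\le8q(p)$. It follows that $Q^{1/2}b=ZV^{1/2}$ with a contraction $Z$. By \eqref{poles},
\begin{equation}\label{step3}
 Q^{1/2}A^{-1}Q^{1/2}=4c_pZ(X_+-X_-)Z^*+Q^{1/2}m_p(D)Q^{1/2},
\end{equation}
where $X_\pm=V^{1/2}(D\mp p)^{-1}V^{1/2}$.

\emph{Step 4: the spectrum of $X_\pm$.}
Let $X_\pm g=\mu g$ with $\mu\ne0$ and $g\ne0$. Then $f=(D\mp p)^{-1}V^{1/2}g$ is a nonzero periodic solution of $(D\mp p)f=\mu^{-1}Vf$, and $g=\mu^{-1}V^{1/2}f$. So $f$ is a multiple of $\exp(i\int_0^s(\pm p+V/\mu))$. Thus $\mu$ is simple, and periodicity forces $\mu=\overline V/(n\mp p)$ for some $n\in\Z$. Consequently,
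\[
 \n(a;X_\pm)\le\#\{n\in\Z:|n\mp p|\le\overline V/a\}\le\frac{2\overline V}{a\,\dist(p,\Z)}.
\]
Take $a=1/(12c_p)$ and apply Ky Fan's inequality to \eqref{step3}. Together with \eqref{step1}, this gives \eqref{countest}.
\end{proof}

By \eqref{psi}, we have $\cN(p')\le N_\alpha\le\cN(p'')$ whenever $p'+\frac12\le P_\alpha\le p''$. Choosing half-integers, and using $N_\alpha\ge0$ if $P_\alpha<1$, we obtain
\begin{equation}\label{convert}
 |N_\alpha-2P_\alpha|\le3+\max\big\{|\cN(p)-2p|:\ p\in\{\tfrac12,\tfrac32,\dots\},\ |p-P_\alpha|\le\tfrac32\big\}.
\end{equation}
For these $p$ we have $2p=2\lfloor p\rfloor+1$, so Proposition~\ref{count} applies directly.

\section{Proofs of the main results}\label{sec5}

\subsection{Proof of Theorem~\ref{main}(i) and (iii)}
We may assume $E(\Sigma)<\infty$. For $\ell<\pi$ we have $\sum_n(1+n^2\ell^2)^{-1}\le2\pi/\ell$. So \eqref{total} yields
\[
 \sum_{n\in\Z}q(n)\le CE(\Sigma),\qquad p\,q(p)=\frac1{2\pi}\int_0^\pi\frac{p\ell}{1+p^2\ell^2}\,\|W_\ell\|_{L^1}\frac{d\ell}{\ell^2}\le CE(\Sigma).
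\]
The last term in \eqref{countest} is at most $3\sum_n|m_p(n)|q(n)\le CE(\Sigma)$. Assertion (i) now follows from \eqref{convert} and $E(\Sigma)\ge4$.

By \eqref{m} and dominated convergence, both $p\,q(p)$ and $\sum_n|m_p(n)|q(n)$ tend to zero as $p\to\infty$. The left side of \eqref{countest} is an integer. Hence, for fixed $\varepsilon\in(0,\frac12)$ and all large integers $k$,
\[
 \cN(k-\varepsilon)=2k-1,\qquad\cN(k+\varepsilon)=2k+1 .
\]
By \eqref{psi}, both $p_{2k}$ and $p_{2k+1}$ are therefore $k+o(1)$. If $N_\alpha=j$, then $p_j<P_\alpha\le p_{j+1}$, which gives $|N_\alpha-2P_\alpha|\le1+o(1)$. The values $-1$ and $1$ are approached at $P_\alpha=p_{2k}$ and at $P_\alpha$ slightly above $p_{2k+1}$, respectively. \qed

\subsection{Proof of Theorem~\ref{main}(ii)}
We select many disjoint balls and place one test function in each. Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$ and $\int\varphi^2=1$. Put $a=\int\varphi$ and $A=16a^{-2}\ln2$. For $i\ge1$ divide $\Sigma$ into $2^i$ arcs of length $\ell_i=2^{-i}L$, called the arcs of generation $i$. For $x\in\Sigma$ let $\nu_i(x)\ge1$ be the number of these arcs that meet the closed ball $B(x,\ell_i)$.

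Fix $i_0\ge1$, and let $i(x)$ be the largest $i\ge i_0$ with $\nu_i(x)\ge1+A(i-i_0)$. By Lemma~\ref{geom}(ii), $\nu_i(x)\le C_\Sigma$, so $i(x)$ is well defined and bounded. Put $\Omega(x)=B(x,10\ell_{i(x)})$. Choose $x_1,x_2,\dots$ successively, each time maximizing $i(x)$ among the points whose ball $\Omega(x)$ is disjoint from the balls already chosen. The process stops after some number $n$ of steps.

For every $x\in\Sigma$, the ball $\Omega(x)$ meets some $\Omega(x_j)$ with $i(x_j)\ge i(x)$. Hence $|x-x_j|\le20\ell_{i(x)}$. For given $j$ and $i$, the set of $x$ with $i(x)=i$ and $|x-x_j|\le20\ell_i$ is covered by at most $C$ balls of radius $\ell_{i+1}$ centered in this set. By the maximality of $i(x)$, each of them contains length at most $(1+A(i+1-i_0))\ell_{i+1}$. Summing over $i\ge i_0$ and over $j$ gives $L\le Cn\ell_{i_0}$, that is,
\begin{equation}\label{manyballs}
 n\ge c\,2^{i_0}.
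\end{equation}

Fix $j$ and write $i=i(x_j)$, $\ell=\ell_i$ and $\nu=\nu_i(x_j)$. Let $h_j$ be the sum of $\nu$ copies of $\varphi(\cdot/\ell)$, one on each arc counted by $\nu$. Then $h_j$ is supported in $B(x_j,2\ell)$, with $\|h_j\|^2=\nu\ell$ and $\int h_j=a\nu\ell$. We use \eqref{form}, with $r\le d$ on a single arc and $r\le4\ell$ between different arcs. By scaling,
\[
 \sk{B_0h_j,h_j}\ge\nu\ell\Big(\frac{\ln\ell}{2\pi}-C\Big)+\nu(\nu-1)\frac{a^2\ell}{16\pi}.
\]

Let $\tilde h_j$ be the balayage of $h_j\delta_\Sigma$ onto $\partial\Omega(x_j)$, obtained by integrating the Poisson kernel of the ball. It has the same mass as $h_j\delta_\Sigma$, and the same Newtonian potential outside the open ball. Let $\mathcal I$ be the Coulomb energy form with kernel $1/(4\pi|x-y|)$. Then $\sk{B_0h_j,h_k}=\mathcal I(\tilde h_j,\tilde h_k)$ for $j\ne k$, and
\[
 \mathcal I(\tilde h_j,\tilde h_j)=\mathcal I(h_j\delta_\Sigma,\tilde h_j)\le\frac{(a\nu\ell)^2}{32\pi\ell}.
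\]
Since $\nu-1\ge A(i-i_0)$, the choice of $A$ gives
\[
 \frac{\sk{B_0h_j,h_j}-\mathcal I(\tilde h_j,\tilde h_j)}{\|h_j\|^2}\ge\frac{\ln\ell}{2\pi}-C+\frac{a^2(\nu-2)}{32\pi}\ge\frac{\ln\ell_{i_0}}{2\pi}-C .
\]
The matrix $(\mathcal I(\tilde h_j,\tilde h_k))$ is positive semidefinite, and the $h_j$ are orthogonal. So $B_0\ge\frac1{2\pi}\ln\ell_{i_0}-C$ on their span. This means that $p_n\le C_12^{i_0}$ with an absolute constant $C_1$.

If $P_\alpha>2C_1$, choose $i_0$ with $C_12^{i_0}<P_\alpha\le C_12^{i_0+1}$. Then $N_\alpha\ge n\ge cP_\alpha$ by \eqref{manyballs}. If $P_\alpha\le2C_1$, the claim is trivial for $c\le1/(2C_1)$. \qed

\subsection{Proof of Proposition~\ref{stadium}}\label{secstadium}
Here $L=2a+\pi$. The integrand of $E(\Sigma_a)$ vanishes if both points lie on the same segment. It is at most $C(1+d)^{-2}$ if one point lies on a semicircle. Opposite segments contribute at most $2\pi a$. Hence $E(\Sigma_a)\le Ca$.

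The number $N_\alpha$ counts the eigenvalues of $\cA=-2\pi B_0-\gE$ below $-2\pi\alpha-\gE$. Let $h$ be Lipschitz and supported on the two segments. View its restrictions $h_1,h_2$ as functions of the common Cartesian coordinate $x\in(0,a)$, and put $h_\pm=(h_1\pm h_2)/\sqrt2$. By \eqref{form} and Plancherel's theorem,
\begin{equation}\label{twolines}
 \sk{\cA h,h}=\sum_\pm\int_\R\big(\ln|\xi|\mp K_0(|\xi|)\big)|\hat h_\pm(\xi)|^2\,d\xi,
\end{equation}
where $K_0$ is the Macdonald function. Both $\ln x+K_0(x)$ and $\ln x-K_0(x)$ are increasing. The first is at least $\ln2-\gE>\frac1{10}$ for all $x>0$. The second exceeds $\frac1{10}$ for $x\ge\frac32$.

For the first inequality, take $h_-=0$ and let $h_+$ lie in the span of $\sin(\pi nx/a)$, $1\le n\le a/(3\pi)$. Then $\|h_+'\|\le\frac13\|h_+\|$. Since $\ln|\xi|-K_0(|\xi|)<\ln\xi^2$, Jensen's inequality gives $\sk{\cA h,h}<\ln(\frac19)\|h\|^2$ for $h\neq0$. Thus $N_\alpha\ge\lfloor a/(3\pi)\rfloor$, while $2P_\alpha=\frac{2a}{9\pi}+\frac19$.

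For the second inequality we have $2P_\alpha=\frac{2a}\pi+1$, and we must count the negative eigenvalues of $\cA$. Choose real cutoff functions with $\chi_1^2+\chi_2^2=1$ and with a Lipschitz profile independent of $a$. Let $\chi_1$ vanish near the semicircles, and let $\chi_2$ be supported within arc distance $1$ of them. For Lipschitz $h$,
\[
 \sk{\cA h,h}=\sum_{i=1}^2\sk{\cA\chi_ih,\chi_ih}-\iint\frac{\sum_i(\chi_i(s)-\chi_i(t))^2}{4r}\,h(t)\overline{h(s)}\,ds\,dt .
\]
We estimate the three terms separately.

The last kernel is at most $C(1+d)^{-1}$ and vanishes unless one of the points lies in the support of $\chi_2$. So its Hilbert--Schmidt norm is at most $C$. After imposing at most $C$ linear conditions on $h$, the double integral is at most $\frac1{20}\|h\|^2$.

On each of the two end pieces the form of $\cA$ is independent of $a$ and has discrete spectrum. The interaction between the two pieces has norm at most $C/a$. So at most $C$ further conditions ensure $\sk{\cA\chi_2h,\chi_2h}\ge\frac1{20}\|\chi_2h\|^2$.

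Finally, \eqref{twolines} gives
\[
 \sk{\cA\chi_1h,\chi_1h}\ge\tfrac1{10}\|\chi_1h\|^2-\int g\,|\hat f|^2,\qquad f=(\chi_1h)_+,
\]
where $g\ge0$ is a fixed integrable function supported in $[-\frac32,\frac32]$. Require $f$ to be orthogonal in $L^2(0,a)$ to all $e^{i\xi_nx}$ with $\xi_n=2\pi n/a\in[-\frac85,\frac85]$. These are at most $\frac{8a}{5\pi}+1$ conditions. On the span of the remaining exponentials, the form $\int g|\hat f|^2$ has trace at most
\[
 \|g\|_{L^1}\sum_{|\xi_n|>8/5}\frac2{\pi a(|\xi_n|-\frac32)^2}\le C .
\]
So at most $C$ more conditions make it at most $\frac1{20}\|f\|^2$. Altogether, $\cA\ge0$ on a subspace of the core of codimension at most $\frac{8a}{5\pi}+C$. \qed

\subsection{Proof of Theorem~\ref{smooth} and Corollary~\ref{reverse}}
Let $\overline{\kappa^2}$ be the mean value of $\kappa^2$ over $\TT$. Let $\Pi_k$ be the orthogonal projection onto the span of $e_k$ and $e_{-k}$. We first show that
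\begin{equation}\label{Korder}
 \begin{gathered}
 |\sk{Kh,g}|\le C_\Sigma\|(1+\partial)^{-1}h\|\,\|(1+\partial)^{-1}g\|,\\
 \Big\|k^2\,\Pi_kK\Pi_k+\frac{\overline{\kappa^2}-1}{24}\,\Pi_k\Big\|\to0\quad\text{as }k\to\infty .
 \end{gathered}
\end{equation}
For real $s\ne t$ put $u=t-s$ and $v=w/u^2$, with $w=u^2-r^2$ as in \eqref{w}. Define
\[
 \widetilde M(s,t)=\frac{e^{-|u|}v}{4|u|},\qquad M(s,t)=\sum_{j\in\Z}\widetilde M(s,t+2\pi j).
\]
Let $M_0$ be the corresponding kernel for the circle, and put $S=K-M+M_0$.

Since $T$ is Lipschitz, differentiating \eqref{w} gives $v=O(u^2)$, $v_s,v_t=O(|u|)$ and $v_{st}=O(1)$. For $|u|\le1$ the function $v$ stays away from $1$, and
\[
 \frac1{2r}-\frac1{2|u|}-\widetilde M=\frac{v^2f(v)}{|u|}+\frac{1-e^{-|u|}}{4|u|}\,v
\]
with $f$ smooth on $[0,1)$. This expression and its first derivatives vanish on the diagonal, and its mixed derivative is bounded. Away from the diagonal, all terms of $S$ have bounded first and mixed derivatives, and the sum over $j$ converges exponentially. Hence $(1+\partial)S(1-\partial)$ has the bounded kernel $(1+\partial_s)(1+\partial_t)S$ and is compact. So $S$ satisfies the first estimate in \eqref{Korder}, and $k^2\|\Pi_kS\Pi_k\|\to0$.

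Write $M=M_++M_+^*$, where $M_+$ comes from the part $u>0$ of $\widetilde M$. For $u>0$ we have, using \eqref{w} for the first identity,
\begin{gather*}
 w(s,t)=2\iint_{s<x<y<t}T'(x)\cdot T'(y)\,(x-s)(t-y)\,dx\,dy,\\
 \frac{e^{-u}}{u^3}=\frac12\int_1^\infty(z-1)^2e^{-zu}\,dz .
\end{gather*}
Carrying out the integrations over $s$ and $t$ yields
\begin{multline*}
 \sk{M_+h,g}=\frac14\int_1^\infty(z-1)^2\int_0^\infty e^{-zy}\int_\TT T'(x)\cdot T'(x+y)\\
 \times\big((z-\partial)^{-2}h\big)(x+y)\,\overline{\big((z+\partial)^{-2}g\big)(x)}\,dx\,dy\,dz .
\end{multline*}
The first estimate in \eqref{Korder} for $M_+$ follows from the Cauchy--Schwarz inequality and the identity $\int_1^\infty z(z^2+n^2)^{-2}\,dz=\frac1{2(1+n^2)}$.

Now take $h=e_k$ and $g=e_{\pm k}$ with $k>0$. Rescaling $z$ by $k$ and $y$ by $1/k$ gives
\[
 k^2\sk{M_+e_k,e_{\pm k}}=\frac14\int_{1/k}^\infty\int_0^\infty\frac{(z-1/k)^2e^{-(z-i)y}}{(z-i)^2(z\mp i)^2}\,J_k^\pm(y)\,dy\,dz,
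\]
where
\[
 J_k^\pm(y)=\frac1{2\pi}\int_\TT T'(x)\cdot T'(x+y/k)\,e^{i(k\mp k)x}\,dx .
\]
The functions $J_k^\pm$ are uniformly bounded. By the continuity of translations in $L^2$ and the Riemann--Lebesgue lemma, $J_k^+\to\overline{\kappa^2}$ and $J_k^-\to0$ pointwise. We apply dominated convergence and $\int_0^\infty z^2(z-i)^{-5}\,dz=-\frac1{12}$. The two limits are then $-\overline{\kappa^2}/48$ and $0$. Since $M_+$ has a real kernel and the same computation applies to the circle, \eqref{Korder} follows.

Put $\theta=(\overline{\kappa^2}-1)/24$ and fix $\varepsilon>0$. By \eqref{Korder} there is $C'$, depending on $\Sigma$ and $\varepsilon$, such that for all large $k$
\[
 \pm\big(K+\theta k^{-2}\Pi_k\big)\le\varepsilon k^{-2}\Pi_k+C'(1+D^2)^{-1}(1-\Pi_k).
\]
So $\Lambda-K$ lies between two Fourier multipliers. Their symbols are $\psi(k+\frac12)+(\theta\pm\varepsilon)k^{-2}$ for $|n|=k$, and $\psi(|n|+\frac12)\pm C'(1+n^2)^{-1}$ for $|n|\ne k$. The inequality $\psi'(y)\ge1/y$ shows that
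\[
 \min\{1+n^2,k^2\}\,\big|\psi\big(|n|+\tfrac12\big)-\psi\big(k+\tfrac12\big)\big|\to\infty\quad\text{as }k\to\infty,
\]
uniformly in $|n|\ne k$. Hence, for large $k$, the values at $n=\pm k$ are the eigenvalues number $2k$ and $2k+1$ of both multipliers. By the min-max principle and \eqref{psi},
\[
 \mu_j=\ln k+\frac{\overline{\kappa^2}}{24k^2}+o(k^{-2}),\qquad j\in\{2k,2k+1\}.
\]
We exponentiate and undo the scaling, which replaces $\overline{\kappa^2}$ by $\frac L{4\pi^2}\int_0^L\kappa^2$. This proves the theorem.

Wirtinger's inequality for $T$ gives $L\int_0^L\kappa^2\ge4\pi^2$, with equality only for the circle. Let $p_j^\T$ denote the numbers $p_j$ for the circle. If $\Sigma$ is not a circle, then for large $k$
\[
 p_{2k}^\T=p_{2k+1}^\T<p_{2k}\le p_{2k+1}<p_{2k+2}^\T .
\]
The corollary follows from Proposition~\ref{BS}. \qed

\subsection{Proof of Theorem~\ref{rough}}
Split $m_p=m'+m''$, where $m''$ is the restriction of $m_p$ to those $n$ with $|m_p(n)|\,\|Q\|\le\frac17$. Then $\|Q^{1/2}m''(D)Q^{1/2}\|<\frac16$. By \eqref{m}, for large $p$ the function $m'$ is supported in $p/C_\Sigma\le|n|\le C_\Sigma p$, and there $q(n)\le C_\Sigma q(p)$. So the last term in \eqref{countest} is at most $6\sum_n|m'(n)|q(n)\le C_\Sigma\,p\,q(p)$. With \eqref{convert} we obtain, for large $P_\alpha$,
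\begin{equation}\label{roughest}
 |N_\alpha-2P_\alpha|\le3+C_\Sigma P_\alpha\,q(P_\alpha).
\end{equation}
Since $q(p)\to0$, this proves (i).

As $\eta=w/(d+r)$, formula \eqref{w} gives
\begin{equation}\label{etaomega}
 u\,\bar\eta(u)\le\int_0^u(u-v)\,\omega(v)^2\,dv\le2u\,\bar\eta(u),\qquad0<u<\pi .
\end{equation}
Under the assumptions of (ii) we thus have $\bar\eta(u)=O(u^{1+2\beta})$. By the chord-arc condition, only pairs with $\ell\le d\le C_\Sigma\ell$ contribute to \eqref{W}. So \eqref{average} yields $\|W_\ell\|_{L^1}=O(\ell^{2\beta})$, and hence $q(p)=O(p^{-2\beta})$. Now (ii) follows from \eqref{roughest}.

For (iii) assume $N_\alpha\le2P_\alpha+O(P_\alpha^{1-2\beta})$ with $0<\beta\le\frac12$. Letting $P_\alpha\searrow p_j$ gives $p_j\ge j/2-O(j^{1-2\beta})$. The $j$-th eigenvalue $\mu_j^0$ of $\Lambda$ is less than $\ln\frac{j+1}2$. Therefore $\mu_j^0-\mu_j\le C_\Sigma j^{-2\beta}$ for all $j$. Put $\varrho(M)=\sum_{j\le2M}j^{-2\beta}$. The variational principle for sums of eigenvalues gives, for $0\le m<M$,
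\[
 \sum_{|n|\le m}\sk{Ke_n,e_n}\le\sum_{j\le2m+1}(\mu_j^0-\mu_j)\le C_\Sigma\,\varrho(M).
\]
Averaging over $m$ turns the left side into $\frac1{2\pi}\iint\mathcal F_M(t-s)K(s,t)\,ds\,dt$, where $\mathcal F_M$ is the Fej\'er kernel. This kernel is nonnegative, has mean value $1$, and is at least $cM$ on $[-\pi/M,\pi/M]$. Since $2K=\Phi-\Phi_0\ge\eta d^{-2}-C$, we obtain
\[
 M^2\,\bar\eta\Big(\frac\pi{2M}\Big)\le CM\int_0^{\pi/M}\frac{\bar\eta(u)}{u^2}\,du\le C_\Sigma\,\varrho(M).
\]
Thus $\bar\eta(u)=O(u^{1+2\beta})$ if $\beta<\frac12$, and $\bar\eta(u)=O(u^2\ln\frac1u)$ if $\beta=\frac12$. Finally, we average the inequality $\omega(v)\le\omega(y)+\omega(v-y)$ over $y\in(0,v)$ and use \eqref{etaomega}. This gives
\[
 \omega(v)^2\le\frac4v\int_0^v\omega(y)^2\,dy\le\frac{16}v\,\bar\eta(2v),
\]
which proves (iii). \qed

\subsection{Proof of Theorem~\ref{singular}}
A dilation by $\tau$ changes $\alpha$ and $\lambda$ and multiplies the singular values by $\tau^2$. So we may again take $L=2\pi$.

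The kernel of $\gamma_\lambda^*\gamma_\lambda$ is $f(r)$, where $f=(G_\lambda-G_{\bar\lambda})/(\lambda-\bar\lambda)$, or $f=\partial_\lambda G_\lambda$ if $\lambda$ is real. In both cases $f$ is entire and $f'(0)=-\frac1{8\pi}$. For a.e.\ $t$, the function $s\mapsto\partial_t[f(r)]=f'(r)r_t$ is locally Lipschitz for $s\ne t$ and jumps by $-2f'(0)=\frac1{4\pi}$ at $s=t$. By \eqref{Theta}, its derivative off the diagonal is $O(1+\Theta/r)$. This function is square integrable on $\TT^2$ by Lemma~\ref{geom}(i), since $\Theta\le5$. Hence
\[
 (1+\partial)\gamma_\lambda^*\gamma_\lambda(1-\partial)-\frac1{4\pi}
\]
extends to a Hilbert--Schmidt operator. The polar decomposition of the closure of $\gamma_\lambda(1-\partial)$ therefore gives
\[
 \gamma_\lambda=U_\lambda\big((4\pi)^{-1/2}+Y_\lambda\big)(1-\partial)^{-1},
\]
where $Y_\lambda$ is compact and $U_\lambda$ is a partial isometry with finite-dimensional kernel. The same holds for $\bar\lambda$.

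By \eqref{LK}, $\alpha-B_\lambda$ is a bounded perturbation of $\Omega=\frac1{2\pi}\ln(2+|D|)$. Applying the resolvent identity twice gives $(\alpha-B_\lambda)^{-1}=\Omega^{-1}+\Omega^{-1}Y\Omega^{-1}$ with a bounded operator $Y$. We insert these formulas into \eqref{krein}. The main term is
\[
 \frac1{4\pi}\,U_\lambda(1+D^2)^{-1}\Omega^{-1}U_{\bar\lambda}^* ,
\]
and its singular values are $2k^{-2}(\ln k)^{-1}(1+o(1))$.

Every other term contains an additional compact factor $Y_\lambda$, $Y_{\bar\lambda}^*$ or $\Omega^{-1}$. By the inequality $s_{j+k-1}(XX')\le s_j(X)s_k(X')$, their singular values are $o(k^{-2}(\ln k)^{-1})$. Now apply $s_{j+k-1}(X+X')\le s_j(X)+s_k(X')$ with $k=\lceil\varepsilon j\rceil$ and let $\varepsilon\to0$. This shows that these terms do not change the leading asymptotics. The last assertion follows from the divergence of $\sum_kk^{-1}(\ln k)^{-1/2}$. \qed

\end{document}
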